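\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\numberwithin{equation}{section}

\begin{document}

\title{Negative eigenvalues and nullspaces of GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of negative eigenvalues of the GJMS operator $P_k$ on an arbitrary closed connected manifold of dimension $n\geq3$, for every $k$ for which this operator exists. We prove that the values of this conformal invariant on nondegenerate metrics are exactly the integers above a threshold. The threshold is zero if $2k>n$ or $2k=n\leq12$. In particular, on any closed connected manifold of dimension $3$ or $4$ the Paneitz operator can have any prescribed number of negative eigenvalues. We also show that Arnold's transversality condition holds for the nullspace of $P_k$ outside a set of metrics of infinite codimension. This proves the conjecture of Canzani, Gover, Jakobson and Ponge that non-critical GJMS operators are generically invertible. Finally, we disprove Guillarmou's conjectured bound on the dimension of the nullspace.
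\end{abstract}

\maketitle

\section{Introduction}

The sign of the first eigenvalue of the Yamabe operator decides which sign the scalar curvature can have in a conformal class~\cite{KW}. The Yamabe operator is the first of the conformally covariant operators $P_{k,g}=\Delta_g^k+\cdots$ of Graham, Jenne, Mason and Sparling~\cite{GJMS}, and the Paneitz operator is the second. These operators exist for all $k\geq1$ if the dimension $n$ is odd, and for $k\leq\frac n2$ if $n$ is even. The case $2k=n$ is called critical. We write $\nu_k(g)$ for the number of negative eigenvalues of $P_{k,g}$ on a closed connected manifold $M$. We write $z_k(g)$ for the dimension of its nullspace, taken modulo constants in the critical case.

Canzani, Gover, Jakobson and Ponge~\cite{CGJP} showed that $\nu_k$ is a conformal invariant. Using a theorem of Lohkamp~\cite{Lo}, they proved that $\nu_1$ is unbounded on every $M$ (see also El Sayed~\cite{El}). For $k\geq2$ they treated some product and Heisenberg manifolds, and asked whether $\nu_k$ is always unbounded \cite[Problem~9]{CGJP}. For $k=1$, Henry and Petean~\cite{HP} later showed that every value from the minimum of $\nu_1+z_1$ onward is attained.

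Our main result (Theorem~\ref{thm:main}) treats all orders on all manifolds. Setting $\Lambda_k(M):=\min_g(\nu_k(g)+z_k(g))$, it gives
\[
\{\nu_k(g);\ z_k(g)=0\}=\{\Lambda_k(M),\ \Lambda_k(M)+1,\ \Lambda_k(M)+2,\dots\}.
\]
Moreover, starting from any metric $g$, each value $\geq\nu_k(g)+z_k(g)$ is reached by changing $g$ in an arbitrarily small ball.

It remains to find the threshold. For $k=1$ it vanishes only if $M$ carries positive scalar curvature, and it is subject to index-theoretic lower bounds~\cite{BD}. In contrast, we prove
\[
\Lambda_k(M)=0\quad\text{for every $M$,}\qquad\text{if $2k>n$ or $2k=n\leq12$}
\]
(Theorems~\ref{thm:super} and~\ref{thm:critical}). In these cases every non-negative integer occurs. In particular, there is no topological obstruction to the positivity of the Paneitz operator in dimensions $3$ and $4$ (modulo constants in dimension $4$). For sufficient conditions for positivity in those dimensions, see Hang--Yang~\cite{HY} and Gursky~\cite{Gu}. We do not determine $\Lambda_k(M)$ in the remaining cases.

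To obtain exact counts we have to make eigenvalues cross zero one at a time. We prove that in a generic $d$-parameter family of metrics the nullspace unfolds like that of a symmetric matrix, so that $z_k(z_k+1)/2\leq d$ (Theorem~\ref{thm:transverse}). The case $d=0$ is the generic triviality of the nullspace, conjectured in \cite[Conjectures~1 and~7]{CGJP}. It was proved for $k=1$ by Gover, Hassannezhad, Jakobson and Levitin~\cite{GHJL}, and for $2k=n$ by Chen, Kao and Lien~\cite{CKL}. The transversality condition goes back to Arnold and Colin de Verdi\`ere~\cite{CdV}. For second-order operators, related genericity theorems are due to Greilhuber--Kepplinger~\cite{GK}, Wendl~\cite{We} and Morozov--Shelukhin~\cite{MS}. As in~\cite{CKL}, we test a persistent nullspace against oscillating variations of the metric. However, the principal symbol of the second variation vanishes on transverse trace-free tensors when $n+3\leq2k\leq2n-2$. We use instead a pole of the fourth variation.

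Finally, Guillarmou conjectured that $\dim\ker P_{k,g}=O(k^n)$ for every metric in odd dimension \cite[Conjecture~2]{CGJP}. We show that no growth bound holds (Theorem~\ref{thm:growth}).

Section~\ref{sec:gjms} collects the properties of GJMS operators that we need, and Section~\ref{sec:flat} computes their variations at the flat metric. Nullspaces are studied in Section~\ref{sec:null}, and negative eigenvalues in Section~\ref{sec:negative}. Section~\ref{sec:positive} constructs positive GJMS operators. Section~\ref{sec:growth} deals with Guillarmou's conjecture, and Section~\ref{sec:open} lists some open problems.

\section{GJMS operators and Poincar\'e metrics}\label{sec:gjms}

From now on $M$ is closed and connected, $n\geq3$, and $k\geq1$, with $k\leq\frac n2$ if $n$ is even. We set $\kappa=1$ if $2k=n$ and $\kappa=0$ otherwise. We abbreviate $P_g=P_{k,g}$, and our Laplacian is non-negative. The form
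\[
E_g(u,v):=\int vP_gu\,dv_g
\]
is symmetric, and $E_g(u):=E_g(u,u)$ is unchanged when $(g,u)$ is replaced by $(\rho^{-2}g,\rho^{\frac n2-k}u)$. If $\Ric_g=\lambda(n-1)g$, then by~\cite{FG,Go}
\begin{equation}\label{eq:einstein}
P_g=\prod_{1\leq j\leq k}(\Delta_g+\lambda\mu_j),\qquad\mu_j:=\tfrac14(n+2j-2)(n-2j).
\end{equation}

Let $r^{-2}(dr^2+g_r)$ be the even formal Poincar\'e--Einstein metric with $g_r|_{r=0}=g$; see~\cite{FG}. When $n$ is even we only use $g_r$ modulo $r^n$. Set $w=\frac12\log\det(g^{-1}g_r)$ and denote $\partial_r$ by a prime. The Einstein equations imply
\begin{equation}\label{eq:constraints}
w''-\frac{w'}r=-\frac14|g_r'|^2,\qquad
R_{g_r}=-2(n-1)\frac{w'}r+w'^2-\frac14|g_r'|^2,\qquad
\operatorname{div}g_r'=2\,dw',
\end{equation}
modulo $r^{n-2}$ if $n$ is even. Define
\[
\cL f:=f''+\Big(\frac{1-2k}r+w'\Big)f'+\Big(\frac n2-k\Big)\frac{w'}rf-\Delta_{g_r}f .
\]
By Graham--Zworski~\cite[\S4]{GZ}, each $u$ has a unique extension $f=\sum_{j<k}f_jr^{2j}$ with $f_0=u$ and $\cL f=O(r^{2k-2})$, and
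\begin{equation}\label{eq:GZ}
[r^{2k-2}]\cL f=c_kP_gu,\qquad c_k:=(-1)^k4^{1-k}((k-1)!)^{-2}.
\end{equation}
Here $[r^j]$ denotes the coefficient of $r^j$. Note that $[r^{2k-2}]\big(F''+\frac{1-2k}rF'\big)=0$ for any series $F$.

Suppose $2k=n$, and let $\tilde f$ be the extension of $v$. Taking the residue at $r=0$ of $\int r^{1-n}\tilde f\,\cL f\,dv_{g_r}$ gives
\begin{equation}\label{eq:density}
E_g(u,v)=-c_k^{-1}[r^{n-2}]\int\big(f'\tilde f'+\langle df,d\tilde f\rangle_{g_r}\big)\,dv_{g_r}.
\end{equation}
By the \emph{energy density} we mean the integrand of~\eqref{eq:density} if $\kappa=1$, and $vP_gu\,dv_g$ if $\kappa=0$. In coordinates it is a sum of terms
\begin{equation}\label{eq:terms}
F(g)\,\partial^{\gamma_1}g\cdots\partial^{\gamma_s}g\;\partial^\alpha u\,\partial^\beta v,\qquad|\alpha|+|\beta|+\textstyle\sum|\gamma_i|=2k,\quad|\alpha|,|\beta|\geq\kappa,
\end{equation}
with $F$ real-analytic. If one factor has too many derivatives, we move them to the other factors one at a time by integration by parts. This gives a \emph{reduced density}, in which
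\begin{equation}\label{eq:reduced}
|\alpha|,|\beta|\leq k,\qquad|\gamma_i|\leq k-\kappa .
\end{equation}
In particular, $E_g$ is a bounded form on $H^k(M)$ which depends analytically on $g$ for the $C^k$-norm.

We shall also need weak unique continuation. For stronger forms under additional hypotheses, see~\cite{HPP}.

\begin{proposition}\label{prop:ucp}
If $P_gu=0$ on a connected open set and $u$ vanishes on a non-empty open subset, then $u=0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:GZ}, $f=(f_0,\dots,f_{k-1})$ solves a system $\mathcal Pf=0$ of the form
\[
(\mathcal Pf)_j=\Delta_gf_j-b_jf_{j+1}-b_j'f_j-\sum_{i<j}D_{ji}f_i,\qquad0\leq j<k .
\]
Here $b_j,b_j'$ are functions, $b_{k-1}=0$, and the $D_{ji}$ have order $\leq2$.

Suppose that $\operatorname{supp}f=\operatorname{supp}u$ is not empty. Since it is not the whole domain, it contains a point $x_0$ touched by an exterior ball. So there is $\rho$ with $d\rho(x_0)\neq0$ and $\rho<\rho(x_0)$ on $\operatorname{supp}f\setminus\{x_0\}$ near $x_0$. Let $\psi=e^{C\rho}$ with $C$ large, and $\|v\|_\tau=\|e^{\tau\psi}v\|_{L^2}$. The Carleman estimate~\cite[\S8.3]{Ho} states that
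\[
\sum_{|\alpha|\leq2}\tau^{\frac32-|\alpha|}\|\partial^\alpha v\|_\tau\lesssim\|\Delta_gv\|_\tau
\]
for $v$ supported near $x_0$ and $\tau$ large. For a vector $(v_j)$ of such functions put $y_j=\tau^{-j}\|\Delta_gv_j\|_\tau$. Then $y_j\leq\|(\mathcal Pv)_j\|_\tau+O(\tau^{-1/2})\sum_iy_i$. Hence $\|v_0\|_\tau\lesssim\|\mathcal Pv\|_\tau$.

Take $v=\chi f$, where $\chi$ is a cut-off equal to $1$ near $x_0$. On the support of $\mathcal Pv$ we have $\psi\leq\psi(x_0)-\delta$ for some $\delta>0$. Letting $\tau\to\infty$ shows that $u=0$ near $x_0$, a contradiction.
\end{proof}

\section{Variations of the flat metric}\label{sec:flat}

In this section $g_0$ is the Euclidean metric on $\R^n$. We extend it bilinearly to $\C^n$ and write $\xi^2=\xi\cdot\xi$. A \emph{wave} is a pair $(\xi,H)$, where $\xi^2\neq0$ and $H$ is a symmetric matrix with $\tr H=0$ and $H\xi=0$. We let $V$ be the space of constant functions if $\kappa=0$, and the space of linear functions if $\kappa=1$.

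For the metric $g_0+tHe^{i\xi\cdot x}$, the linearized Einstein equations give
\[
g_r=g_0+tHe^{i\xi\cdot x}\phi\big(\sqrt{\xi^2}\,r\big)+O(t^2),\qquad\phi''+\frac{1-n}r\phi'=\phi,\quad\phi(0)=1 .
\]
Thus $w=O(t^2)$. The Taylor coefficients of $\phi=\sum\phi_jr^{2j}$ are $\phi_j=\big(4^jj!\,(1-\frac n2)_j\big)^{-1}\neq0$, where $(a)_j$ is the rising factorial and $j<\frac n2$ if $n$ is even.

The first variation $\dot P$ is given by a polynomial $c$, namely $\dot Pe^{i\eta\cdot x}=c(\eta)e^{i(\xi+\eta)\cdot x}$. By $O(n)$-invariance, $c(\eta)$ is divisible by $H(\eta,\eta)$. In particular,
\begin{equation}\label{eq:first}
\dot Pu^*=0\qquad\forall u^*\in V .
\end{equation}
The first variation of the extension of $u^*$ vanishes as well, since that of $\Delta_{g_r}u^*$ does.

\begin{lemma}\label{lem:one}
We have $c(\eta)=-\frac n{n+2-2k}(\xi^2)^{k-1}H(\eta,\eta)+O(|\eta|^3)$.
\end{lemma}

\begin{proof}
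Assume $\xi^2=1$. Let $u$ be a harmonic quadratic polynomial with $H^{ab}\partial_a\partial_bu=1$. The first variation of its extension is $F(r)e^{i\xi\cdot x}$, where $F(0)=0$ and
\[
LF-\phi=c_ke^{-i\xi\cdot x}\dot Pu\;r^{2k-2}+O(r^{2k}),\qquad LF:=F''+\tfrac{1-2k}rF'-F .
\]
Let $\psi=\sum_{j\leq k}r^{2j}/\big(4^jj!\,(-\frac n2)_j\big)$. Modulo $r^{2k}$ we have $\psi''-\frac{n+1}r\psi'=\psi$ and $\psi'/r=-\phi/n$. Hence $L\psi=-\frac{n+2-2k}n\phi$. So $\tilde F=F+\frac n{n+2-2k}\psi$ satisfies $L\tilde F=c_ke^{-i\xi\cdot x}\dot Pu\;r^{2k-2}+O(r^{2k})$. Applying~\eqref{eq:GZ} to $g_0$ and $\tilde F(0)e^{i\xi\cdot x}$ gives $e^{-i\xi\cdot x}\dot Pu=\tilde F(0)=\frac n{n+2-2k}$.
\end{proof}

Given two waves, consider $g_0+t_1H_1e^{i\xi_1\cdot x}+t_2H_2e^{i\xi_2\cdot x}$. Define a linear form $q_{12}$ on $V$ by
\[
\partial_{t_1}\partial_{t_2}Pu^*\big|_{t=0}=q_{12}(u^*)\,e^{i(\xi_1+\xi_2)\cdot x}.
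\]

\begin{lemma}\label{lem:two}
Let $k\geq2$, and let $\zeta\in\C^n\setminus0$ satisfy $\zeta^2=0$. Then the forms $q_{12}$ of the pairs of waves with $\xi_1+\xi_2=\zeta$ span the complexified dual of $V$.
\end{lemma}

\begin{proof}
The numbers $y_a=\xi_a^2$ can be given any distinct nonzero values, and $\xi_1\cdot\zeta=-\xi_2\cdot\zeta=\frac12(y_1-y_2)$. Put $\phi^{(a)}(r)=\phi(\sqrt{y_a}\,r)$. As $e^{i\zeta\cdot x}$ is harmonic, the mixed variation of the extension does not contribute to~\eqref{eq:GZ}. Thus
\[
c_kq_{12}(u^*)e^{i\zeta\cdot x}=[r^{2k-2}]\,\partial_{t_1}\partial_{t_2}\Big(\big(\tfrac n2-k\big)\frac{w'}ru^*-\Delta_{g_r}u^*\Big).
\]

Suppose $\kappa=0$. The first equation in~\eqref{eq:constraints} shows that $q_{12}(1)$ is a nonzero constant times
\[
\tr(H_1H_2)\sum_{i+j=k}ij\,\phi_i\phi_jy_1^iy_2^j .
\]
The sum is a nonzero polynomial in $(y_1,y_2)$. Each $\xi_a^\perp$ is spanned by null vectors, and $\xi_1^\perp$ is not orthogonal to $\xi_2^\perp$. So there are null vectors $v_a\in\xi_a^\perp$ with $v_1\cdot v_2\neq0$. Taking $H_a=v_a\otimes v_a$ gives $q_{12}\neq0$.

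Suppose $\kappa=1$, so that $n\geq4$. The plane spanned by $\xi_1,\xi_2$ is nondegenerate. Choose a trace-free $H_1=H_2=H$ which annihilates this plane and has $\tr H^2\neq0$. Take $u^*=\zeta\cdot x$. By the last equation in~\eqref{eq:constraints},
\[
\partial_r\Delta_{g_r}u^*=\langle g_r',\nabla^2u^*\rangle+\langle dw',du^*\rangle .
\]
The mixed variation of the last term vanishes because $\zeta^2=0$. To first order, $\nabla^2u^*=\frac12\zeta\cdot\partial g_r$. Hence the mixed variation of the right-hand side is
\[
\tfrac i4(y_1-y_2)\tr H^2\,\big(\phi^{(1)}\phi^{(2)\prime}-\phi^{(1)\prime}\phi^{(2)}\big)e^{i\zeta\cdot x}.
\]
Its coefficient of $r^{2k-3}$ is a nonzero polynomial in $(y_1,y_2)$. Therefore the span $W\subset\C^n$ of the $q_{12}$ contains a vector $q$ with $q\cdot\zeta\neq0$. Now $W$ is invariant under the stabilizer of $\zeta$ in $O(n,\C)$. So it is invariant under the maps $q\mapsto(q\cdot\zeta)v-(q\cdot v)\zeta$ with $v\in\zeta^\perp$. Applying two such maps gives $\zeta\in W$, and applying one then gives $\zeta^\perp\subset W$. Thus $W=\C^n$.
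\end{proof}

Next, let $(\xi,H)$ be a real wave with $H\neq0$, and consider $g_0+tH\cos(\xi\cdot x)$. For $u^*\in V$, let $\Phi(u^*)$ be the coefficient of $t^2$ in the mean value of the energy density of $u^*$. For $2k=n$ this quadratic form is computed in full in~\cite{CKL}; we only need its trace.

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item If $n$ and $k$ are odd and $k\geq n$, then $\Phi(1)=-\sigma|\xi|^{2k}|H|^2$, where $\sigma=\sigma(n,k)>0$.
\item If $2k=n\leq12$, then $\sum_j\Phi(x_j)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $|\xi|=1$ and $|H|^2=2$. Let $\bar w=\sum\bar w_jr^{2j}$ be the coefficient of $t^2$ in the mean value of $w$.

(1) By~\eqref{eq:GZ} and~\eqref{eq:constraints},
\[
c_k\Phi(1)=(\tfrac n2-k)\,2k\bar w_k,\qquad2k(2k-2)\bar w_k=-\tfrac14[r^{2k-2}]\phi'^2 .
\]
We have $\phi'=\frac r{2-n}\,{}_0F_1(;2-\frac n2;\frac{r^2}4)$, and ${}_0F_1(;c;z)^2=\sum_j\frac{(2c+j-1)_j}{j!\,(c)_j^2}z^j$ by~\cite[\S5.4]{Wa}. So $[r^{2k-2}]\phi'^2$ is a positive multiple of $(k+1-n)_{k-2}$, which is positive for $k\geq n$. As $c_k<0$ and $\frac n2-k<0$, we get $\Phi(1)<0$.

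(2) Put $m=k-1$, $A=[r^{2m}]\phi^2$ and $Y=[r^{2m-2}](\phi^2-\phi'^2)$. The extension of $x_j$ is $x_j+O(t^2)$, with periodic correction. So~\eqref{eq:density} gives
\[
-c_k\sum_j\Phi(x_j)=[t^2r^{2m}]\operatorname{mean}\big(\tr(g_r^{-1})\sqrt{\det g_r}\big)=(n-2)\bar w_m+\tfrac12A .
\]
The mean value of $R_{g_r}$ is $-\frac14t^2\phi^2+O(t^3)$. Hence the second equation in~\eqref{eq:constraints} gives $(n-2)\bar w_m=2m\bar w_m=\frac Y{8(n-1)}$. The equation for $\phi$ implies
\[
(\phi^2-\phi'^2)'=-\tfrac{2(n-1)}r\phi'^2,\qquad(\phi^2)''+\tfrac{1-n}r(\phi^2)'=2\phi^2+2\phi'^2 .
\]
Comparing coefficients yields $-4mA=\frac{6Y}{n-1}$. Therefore $-c_k\sum_j\Phi(x_j)=\frac{7-k}{12}A$. Here $\phi_j$ has sign $(-1)^j$, so $A$ and $-c_k$ both have sign $(-1)^m$.
\end{proof}

\section{Nullspaces of GJMS operators}\label{sec:null}

We now examine how the nullspace moves with the metric. Throughout this section, nullspaces and linear independence are understood modulo constants when $\kappa=1$. Fix a closed coordinate ball $K\subset M$ with interior $U$. Let $\cX$ be the Fr\'echet space of smooth symmetric $2$-tensors supported in $K$.

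Define a tensor density $T_g(u,v)$ by
\[
\frac d{dt}\Big|_{t=0}E_{g+th}(u,v)=\int T_g(u,v)\cdot h .
\]
It is a sum of terms of the form~\eqref{eq:terms}. Let $u_1,\dots,u_\ell$ be a basis of the nullspace of $P_g$. We call $g$ \emph{regular} if the densities $T_g(u_i,u_j)$, $i\leq j$, are linearly independent on $U$.

\begin{theorem}\label{thm:transverse}
Let $(g_t)_{t\in[0,1]^d}$, $d\geq0$, be a smooth family of metrics. Among the $h\in\cX$ for which all $g_t+h$ are metrics, there is a residual set with the following property. For every $t$, the metric $g_t+h$ is regular and $\ell=z_k(g_t+h)$ satisfies $\ell(\ell+1)/2\leq d$.
\end{theorem}

The heart of the proof is local. In the next statement, analyticity and openness refer to the $C^{2k}$-norm.

\begin{proposition}\label{prop:local}
Let $g$ be a metric on a ball $\Omega\subset\R^n$. Let $\cV$ be a neighborhood of $0$ in the space of smooth compactly supported symmetric $2$-tensors on $\Omega$. There are no analytic maps $u_1,\dots,u_\ell:\cV\to H^k(\Omega)$ and $a:\cV\to\operatorname{Sym}_\ell(\R)\setminus\{0\}$ such that, for all $h\in\cV$, the functions $u_i=u_i(h)$ are linearly independent on every open set and
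\begin{equation}\label{eq:persistent}
P_{g+h}u_i=0,\qquad\sum a_{ij}(h)\,T_{g+h}(u_i,u_j)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose such maps exist. By elliptic regularity the $u_i$ are smooth, and they depend smoothly in $C^\infty(\Omega)$ on finite-dimensional families of $h$. For $|\alpha|,|\beta|\geq\kappa$ set
\[
m_{\alpha\beta}(h):=\sum a_{ij}\,\partial^\alpha u_i\,\partial^\beta u_j .
\]
Let $N$ be the least value of $|\alpha|+|\beta|$ for which $m_{\alpha\beta}(h)\not\equiv0$ for some $h\in\cV$.

This number is finite. Indeed, let $C_x$ be the space of $c\in\R^\ell$ such that $\partial^\alpha(c\cdot u)(x)=0$ for all $|\alpha|\geq\kappa$. On the open set where $\dim C_x$ is minimal, these spaces form a smooth bundle. Differentiating the defining equations shows that derivatives of its sections are again sections. So $C_x$ is locally constant there, and hence zero by linear independence. As $a\neq0$, some $m_{\alpha\beta}$ is nonzero. We shall exclude every value of $N$.

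\smallskip\noindent\emph{Step 1: Oscillating variations.} Fix any $h\in\cV$ and absorb it into $g$. Fix any $p\in\Omega$, and make a linear change of coordinates so that $g(p)=g_0$. Take real waves $(\xi_b,H_b)$, $b=1,2,3$, with $\xi_I:=\sum_{b\in I}\xi_b\neq0$ for all $I\neq\emptyset$. Let $D_I$ be the multilinear derivative with respect to $h$ in the directions $\chi H_be^{i\xi_b\cdot x/\eps}$, $b\in I$, where $\chi$ is a cut-off equal to $1$ near $p$. Call a family of functions \emph{moderate} if all its $x$-derivatives are $O(\eps^{-C})$ near $p$ for one fixed $C$. We claim that near $p$
\begin{equation}\label{eq:wkb}
D_Iu_i=e^{i\xi_I\cdot x/\eps}U_{I,i}+\sum_{J\subsetneq I}e^{i\xi_J\cdot x/\eps}V_{I,J,i},\qquad U_{I,i}\sim\sum_{j\geq0}\eps^jB_{I,j}u_i .
\end{equation}
Here the $V_{I,J,i}$ are moderate, and $B_{I,j}$ is a differential operator of order $\leq j$ which annihilates constants if $\kappa=1$.

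We argue by induction from $P_gD_Iu_i=-\sum_{J\subsetneq I}(D_{I\setminus J}P)D_Ju_i$. Each term on the right has a phase $\xi_{J'}$ with $J'\neq\emptyset$. Moreover $\eps^{2k}e^{-i\xi\cdot x/\eps}P_ge^{i\xi\cdot x/\eps}=|\xi|_g^{2k}+\sum_{j\geq1}\eps^jL_j$, with $L_j$ of order $\leq j$. Inverting this series, we solve for each phase up to an error $O(\eps^\infty)$. The remainder $v$ satisfies $P_gv=O(\eps^\infty)$. It is polynomially bounded in $L^2$, by analyticity in the $C^{2k}$-norm. Interior elliptic estimates show that it is moderate, which proves~\eqref{eq:wkb}. The terms of order $j$ of $B_{I,j}$ at $p$ involve no derivatives of $g$. They are therefore those of the same calculation at the flat metric.

We use~\eqref{eq:wkb} as follows. Apply $D_I$ to a differential identity in $a$, $u_i$ and $g+h$ which holds for all $h$. Then \emph{the asymptotic series multiplying $e^{i\xi_I\cdot x/\eps}$ vanishes}. To see this, integrate against $e^{-i\xi_I\cdot x/\eps}$ times a test function; all other terms are then $O(\eps^\infty)$. Derivatives of $a$ do not contribute to this series.

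\smallskip\noindent\emph{Step 2: $N\neq2\kappa$.} Let $u_i^*\in V$ be $u_i(p)$ if $\kappa=0$, and $du_i(p)\cdot x$ if $\kappa=1$. We must show that $\mathfrak a:=\sum a_{ij}u_i^*\otimes u_j^*$ vanishes. Apply $D_I$ to the second equation in~\eqref{eq:persistent}, and take the leading coefficient at $p$, which is that of $\eps^{2\kappa-2k}$. By~\eqref{eq:terms} it is given by the flat calculation, with $u_i$ replaced by $u_i^*$. By~\eqref{eq:first}, the amplitudes with $|I|=1$ vanish at this order.

Suppose $k=1$, and take $I=\{1\}$. Then $T_g(1,1)$ is a nonzero multiple of the Einstein tensor density, whose linearization on a wave is $\frac12\xi^2H$. Hence $\mathfrak a=0$.

Suppose $k\geq2$. Take $I=\{1,2,3\}$, and contract with $H_4$, where $(\xi_4,H_4)$ is a wave with $\xi_4=-\xi_I$. There are three kinds of terms.
\begin{itemize}
\item Those in which all three derivatives fall on the metric are polynomial in the $\xi_b$ and $H_b$.
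\item The term containing $D_Iu_i$ vanishes. Indeed, by the definition of $T$ it is a multiple of the first variation of $Pu_j^*$ along the fourth wave, which is zero by~\eqref{eq:first}.
\item In the remaining terms two derivatives, say those with indices $1,2$, fall on $u_i$, and the third falls on the metric. The amplitude of $D_{12}u_i$ is $-q_{12}(u_i^*)/((\xi_1+\xi_2)^2)^k$. By the definition of $T$ and~\eqref{eq:first}, it is multiplied by $q_{34}(u_j^*)$.
\end{itemize}
We conclude that
\[
\frac{\mathfrak a(q_{12},q_{34})}{((\xi_1+\xi_2)^2)^k}+\frac{\mathfrak a(q_{13},q_{24})}{((\xi_1+\xi_3)^2)^k}+\frac{\mathfrak a(q_{23},q_{14})}{((\xi_2+\xi_3)^2)^k}
\]
agrees with a polynomial in the four waves. Write $H_b$ as the transverse trace-free part of an arbitrary symmetric matrix. This is rational in $\xi_b$, so the identity extends to complex waves.

Multiply by $((\xi_1+\xi_2)^2)^k$, and specialize to $\xi_1+\xi_2=\zeta$ and $\xi_3+\xi_4=-\zeta$, where $\zeta\neq0$ and $\zeta^2=0$. We get $\mathfrak a(q_{12},q_{34})=0$ when the other two denominators are nonzero, and then in general by continuity in $\xi_3$. Lemma~\ref{lem:two} gives $\mathfrak a=0$.

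\smallskip\noindent\emph{Step 3: $N\leq2\kappa$.} Suppose $N>2\kappa$. Differentiating the identities $m_{\alpha\beta}=0$ of order $N-1$ lets us move a derivative from one factor to the other, with a change of sign. If $\kappa=1$, then $N\geq3$, and these moves connect any two splittings of $\alpha+\beta$ while keeping both parts nonzero. Thus
\[
m_{\alpha\beta}=(-1)^{|\beta|}\mu_{\alpha+\beta},\qquad|\alpha|+|\beta|=N,
\]
for a symmetric $N$-tensor $\mu$. Since $m_{\alpha\beta}=m_{\beta\alpha}$ and $\mu\not\equiv0$, the number $N$ is even.

Take a single wave $(\xi,H)$ and a constant vector $Z$ with $\xi\cdot Z=0$. Let $s=\frac N2-1$, and apply $D_{\{1\}}$ to the identity $\sum a_{ij}\partial_Z^su_i\,\partial_Z^su_j=0$. As $\partial_Z$ does not act on the phase, the coefficient of $\eps^2$ gives
\[
\sum a_{ij}\,\partial_Z^s(B_{\{1\},2}u_i)\,\partial_Z^su_j=0 .
\]
By Lemma~\ref{lem:one}, the second-order part of $B_{\{1\},2}$ at $p$ is a nonzero multiple of $H^{ab}\partial_a\partial_b$. All terms of total order less than $N$ vanish. Therefore
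\[
H^{ab}\mu(e_a,e_b,Z,\dots,Z)=0\quad\text{at }p .
\]
So the restriction of the polynomial $\mu(Z,\dots,Z)$ to any hyperplane has Hessian of the form $\lambda(Z)\,\mathrm{Id}$. Hyperplanes have dimension $\geq2$, so $\lambda$ is constant: in orthonormal coordinates, $\partial_a\lambda=\partial_b(\partial_a\partial_b\mu)=0$ for $b\neq a$. If $N\geq4$, homogeneity forces $\mu=0$ at $p$. As $p$ and $h$ are arbitrary, this is a contradiction.

There remains the case $N=2$, $\kappa=0$. We have just shown that $m:=\sum a_{ij}du_i\otimes du_j$ is pointwise proportional to $g+h$, for all $h$. Choose orthonormal $Z,Z'\in\xi^\perp$, and choose $H$ with $H(Z,Z)=0$ and $H(Z,Z')=1$. Apply $D_{\{1\}}$ to
\[
m(Z,Z')\,(g+h)(Z,Z)=m(Z,Z)\,(g+h)(Z,Z'),
\]
and take the coefficient of $\eps^0$ at $p$. The operator $B_{\{1\},0}$ is multiplication by a function which vanishes at $p$, and $\sum a_{ij}u_i\,du_j=0$. So the variation of $m$ contributes nothing, and we obtain $m(Z,Z)=0$. Hence $m=0$ for all $p$ and $h$, again a contradiction.
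\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
Let $\ell\geq1$ and $L=\ell(\ell+1)/2$. Near a metric with $z_k=\ell$ we make a Lyapunov--Schmidt reduction. Fix a closed complement of the nullspace in $H^k(M)$, or in $H^k(M)/\R$ if $\kappa=1$. Correct a basis of the nullspace by elements of this complement so as to make it $E_g$-orthogonal to the complement. This gives analytic maps $u_i(g)$, and an analytic matrix $A(g)=\big(E_g(u_i(g),u_j(g))\big)$, on a $C^{2k}$-open set $O$.

For $g\in O$ we have $z_k(g)=\ell$ if and only if $A(g)=0$. In that case the $u_i(g)$ are a basis of the nullspace, and $D_hA_{ij}(g)=\int T_g(u_i,u_j)\cdot h$. So $g$ is then regular if and only if $DA(g)|_\cX$ has rank $L$. Countably many such sets $O$ cover all metrics with $z_k=\ell$.

We use a standard stratification device from real-analytic geometry. Let $(e_j)$ be a dense sequence in $\cX$. Let $\cF$ be the countable ring generated by the entries of $A$ and their iterated derivatives in the directions $e_j$. For $g\in O$ with $A(g)=0$, let $\rho(g)$ be the dimension of the span of
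\[
\{Df(g)|_\cX;\ f\in\cF,\ f(g)=0\}.
\]
If $g$ is regular, then $\rho(g)\geq L$. We claim that $\rho(g)=\infty$ if $g$ is not regular.

Suppose instead that $\rho=\rho(g)$ is finite. Choose $f_1,\dots,f_\rho\in\cF$ vanishing at $g$ such that, after relabeling, $\det(D_{e_b}f_a)(g)\neq0$. Near $g$, their common zeros in $g+\cX$ form a connected analytic submanifold $S$. Let $X_jf$ be the Jacobian determinant of $(f_1,\dots,f_\rho,f)$ in the directions $(e_1,\dots,e_\rho,e_j)$. The $X_j$ are vector fields tangent to $S$ which span a dense subspace of its tangent spaces. By the definition of $\rho$, they preserve the set of $f\in\cF$ vanishing at $g$. Hence each such $f$ vanishes on $S$ to infinite order at $g$, and so vanishes on $S$.

This applies to the entries of $A$ and to the $L\times L$ minors of $(D_{e_j}A)_j$. Thus all metrics in $S$ have $z_k=\ell$ and are not regular. Move $g$ to a point of $S$ where the rank of $DA|_\cX$ is maximal. Near it there is an analytic map $a\neq0$ on $S$ with $\sum a_{ij}T(u_i,u_j)=0$ on $U$.

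Take $\rho+1$ disjoint closed balls in $U$. For at least one of them, say $\overline\Omega$, the $Df_a(g)$ remain independent on the tensors that vanish near $\overline\Omega$. Otherwise their span would contain $\rho+1$ nonzero functionals with disjoint supports. By the implicit function theorem, for each small $h$ supported in $\Omega$ there is a metric in $S$, depending analytically on $h$, which equals $g+h$ on $\Omega$. By Proposition~\ref{prop:ucp}, the $u_i$ are independent on every open set. This contradicts Proposition~\ref{prop:local} and proves the claim.

It follows that the metrics which violate the conclusion of the theorem lie in a countable union of sets
\[
\mathcal Z=\{f_1=\dots=f_{d+1}=0,\ \det(D_{e_{j_b}}f_a)\neq0\}.
\]
Each $\mathcal Z$ is a countable union of sets $\mathcal Z'$ closed in the $C^\infty$-topology. The set of $h$ such that $g_t+h\in\mathcal Z'$ for some $t$ is closed. It has empty interior. Indeed, for fixed $h$ the pairs $(t,s)$ with $g_t+h+\sum s_be_{j_b}\in\mathcal Z$ lie in a $d$-dimensional manifold, whose projection to the $s$-space $\R^{d+1}$ has measure zero. Baire's theorem completes the proof.
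\end{proof}

The case $d=0$, together with the properties of the matrix $A$, gives the following.

\begin{corollary}
The metrics with $z_k=0$ form an open dense set in the $C^\infty$-topology. The regular metrics with $z_k=\ell$ form a submanifold of codimension $\ell(\ell+1)/2$. Its tangent space at $g$ consists of the $h$ such that $\int T_g(u,v)\cdot h=0$ for all $u,v\in\ker P_g$.
\end{corollary}

\section{Negative eigenvalues of GJMS operators}\label{sec:negative}

We first produce one negative direction on an open subset of $\R^n$.

\begin{lemma}\label{lem:model}
There are an open set $W\subset\R^n$, a metric $\gamma$ on $W$, and $u\in C_c^\infty(W)$ such that $E_\gamma(u)<0$.
\end{lemma}

\begin{proof}
If $\Ric_\gamma=-(n-1)\gamma$, then~\eqref{eq:einstein} gives $P_\gamma=Q(\Delta_\gamma)$, where $Q(\lambda)=\prod_{j\leq k}(\lambda-\mu_j)$ and $\mu_1>\mu_2>\cdots$.

Let $n\geq4$. Take $W=\mathbb H^2\times\mathbb H^{n-2}\cong\R^n$, with both hyperbolic factors scaled to have Einstein constant $-(n-1)$. The Laplacian of a factor of dimension $q$ has spectrum $[\frac14(n-1)(q-1),\infty)$. So the spectrum of $\Delta_\gamma$ is $[\frac14(n-1)(n-2),\infty)$. It contains the simple root $\mu_1=\frac14n(n-2)$ of $Q$ in its interior. Hence $Q(\Delta_\gamma)$ has negative spectrum. As $C_c^\infty(W)$ is dense in $H^{2k}(W)$, the required $u$ exists.

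Let $n=3$. Then $\mu_1>0$ and $\mu_j<0$ for $j\geq2$, so $Q(0)<0$. There is a closed orientable hyperbolic $3$-manifold which fibers over the circle~\cite{Jo}. Its infinite cyclic cover $W\cong\Sigma\times\R$ embeds in $\R^3$, since $\Sigma$ is a closed orientable surface. Let $u$ be equal to $1$ on $T$ consecutive fundamental domains, with fixed cut-offs at the two ends. Then $E_\gamma(u)=cTQ(0)+O(1)$ with $c>0$. This is negative for large $T$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g$ be a metric on $M$, let $U\subset M$ be a non-empty open set, and let $m\geq\nu_k(g)+z_k(g)$ be an integer. Then there is a metric $\tilde g$, equal to $g$ outside $U$, such that
\[
\nu_k(\tilde g)=m,\qquad z_k(\tilde g)=0 .
\]
Consequently, the values of $\nu_k$ on metrics with $z_k=0$ are exactly the integers $m\geq\Lambda_k(M)$.
\end{theorem}

\begin{proof}
We may assume that $U$ is the interior of a closed coordinate ball $K$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the GJMS operator, restricted to the orthogonal complement of the constants if $\kappa=1$. Put $\lambda_0=-\infty$. The $\lambda_j$ depend continuously on the metric, and $\lambda_{m+1}(g)>0$ by assumption.

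Embed $m$ disjoint copies of the set $W$ of Lemma~\ref{lem:model} in $U$. By a partition of unity, there is a metric $g'$ which equals $g$ outside $U$ and equals $\gamma$ near the support of each copy of $u$. These $m$ functions have disjoint supports and negative energy. So $\lambda_m(g')<0$ by the min-max principle.

Apply Theorem~\ref{thm:transverse} with $d=1$ to the segment from $g$ to $g'$. We obtain a small $h\in\cX$ such that $g_t=(1-t)g+tg'+h$ satisfies $z_k(g_t)\leq1$ for all $t\in[0,1]$, while $\lambda_{m+1}(g_0)>0$ and $\lambda_m(g_1)<0$. The sets
\[
\{t;\ \lambda_{m+1}(g_t)>0\}\qquad\text{and}\qquad\{t;\ \lambda_m(g_t)<0\}
\]
are open and non-empty. They cover $[0,1]$, because outside their union we would have $\lambda_m=\lambda_{m+1}=0$. So they share a point $t$, and we take $\tilde g=g_t$.
\end{proof}

\section{Positive GJMS operators}\label{sec:positive}

In this section we show that $\Lambda_k(M)=0$ in two ranges, by two different constructions.

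\subsection{The case $2k>n$}
Here $n$ is odd. Let $N^{n-1}$ be a closed manifold with $\Ric=(n-2)g_N$, and set $B=\big(\Delta_N+\frac14(n-2)^2\big)^{1/2}$. The cylinder $N\times\R$ is conformal to the Ricci-flat cone over $N$. On the cone, $P=\Delta^k$ by~\eqref{eq:einstein}. Separation of variables shows that the GJMS operator of the cylinder acts on functions $v(x)e^{i\tau s}$ as
\begin{equation}\label{eq:cylinder}
\prod_{1\leq j\leq k}\big((B+k+1-2j)^2+\tau^2\big).
\end{equation}
More general product formulas are given in~\cite{CM}. If $B$ has no integer eigenvalue, then the energy on the cylinder is $H^k$-coercive. This holds for $N=S^{n-1}$, where the spectrum of $B$ lies in $\frac12+\Z$.

The next lemma uses collapsed Hopf fibrations. For the Paneitz operator on Berger $3$-spheres, compare~\cite{HY}.

\begin{lemma}\label{lem:sphere}
If $n$ is odd, then $S^n$ carries a metric for which $P_k$ is positive.
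\end{lemma}

\begin{proof}
Write $n=2q+1$. We first find an Einstein metric on $N=\C P^q$, normalized as above, whose Laplace eigenvalues are rational with odd denominators. Since $n-2$ is odd, $B^2$ then has no integer eigenvalue.

The Fubini--Study metric of holomorphic sectional curvature $4$ has Einstein constant $2(q+1)$ and spectrum in $4\Z$. After rescaling, it works if $q$ is even or $q=1$. If $q=2j+1\geq3$, multiply the metric on the fibers of $\C P^q\to\mathbb HP^j$ by $\frac1{j+1}$. This gives Ziller's Einstein metric~\cite{Zi}, whose Einstein constant is $4(j^2+3j+1)/(j+1)$. The fibers are totally geodesic spheres of curvature $4$ for the Fubini--Study metric. By~\cite{BB}, the new Laplacian is $\Delta+j\Delta_v$, where the vertical Laplacian $\Delta_v$ commutes with $\Delta$ and has spectrum in $4\Z$. So the new spectrum lies in $4\Z$. As $j^2+3j+1$ is odd, the rescaled metric works.

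Let $\theta$ be a connection form on the Hopf bundle $S^n\to N$, and set $g_\eps=g_N+\eps^2\theta^2$. Unwrapping the fibers over a chart of $N$, this metric becomes $g_N+(ds+\eps\vartheta)^2$ for a fixed $1$-form $\vartheta$. It therefore converges smoothly to the product metric. In particular, the curvature and its covariant derivatives are uniformly bounded. So G\aa rding's inequality $E_{g_\eps}(u)\geq c\|u\|_{H^k}^2-C\|u\|_{L^2}^2$ holds uniformly in $\eps$.

The operator $P_{g_\eps}$ commutes with the circle action. If $u$ has zero mean on each fiber, then $\|u\|_{L^2}\leq\eps\|du\|_{L^2}$. So the energy is positive on such functions when $\eps$ is small. On invariant functions, $P_{g_\eps}$ is an operator on $N$ whose coefficients converge to those of~\eqref{eq:cylinder} with $\tau=0$. The limit is positive and elliptic, so $P_{g_\eps}$ is positive there too.
\end{proof}

\begin{theorem}\label{thm:super}
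If $2k>n$, then $M$ carries a metric for which $P_k$ is positive. Hence every integer $m\geq0$ is the value of $\nu_k$ at a metric with $z_k=0$.
\end{theorem}

\begin{proof}
Fix a metric $g$ on $M$, and let $F\subset M$ be a finite $\delta$-dense set. As $H^k\subset C^{1/2}$, any $u\in C_c^\infty(M\setminus F)$ satisfies $\|u\|_{L^2}\lesssim\delta^{1/2}\|u\|_{H^k}$. By G\aa rding's inequality, we can fix $\delta$ so that $E_g(u)\geq c\|u\|^2_{H^k}$ for all such $u$. The same coercivity holds on $S^n$ minus a point, for the metric of Lemma~\ref{lem:sphere}.

On each of these punctured manifolds pass to $\hat g=\rho^{-2}g$, where $\rho>0$ is the distance to the punctures near them. In normal coordinates, each end of $\hat g$ converges exponentially, with all derivatives, to the cylinder $S^{n-1}\times\R$. Put $\hat u=\rho^{\frac n2-k}u$. Coercivity on the cylinder and conformal invariance give the Hardy inequality
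\[
\|\hat u\|_{H^k(S^{n-1}\times\R)}^2\lesssim\int_{\R^n}u\,\Delta^ku\,dx\qquad\forall u\in C_c^\infty(\R^n\setminus0).
\]
Using cut-offs near the punctures, we deduce that $\|\hat u\|^2_{H^k(\hat g)}\lesssim\|u\|^2_{H^k(g)}\lesssim E_g(u)=E_{\hat g}(\hat u)$. So $E_{\hat g}$ is coercive on compactly supported functions.

Now join each end of $M\setminus F$ to a punctured sphere by a neck of length $3T$, interpolating the two metrics on its middle third. This gives a metric on $M\#S^n\#\cdots\#S^n\cong M$. On the middle thirds it is exponentially close to both original metrics. Choose $\chi_1^2+\chi_2^2=1$, where $\chi_1$ vanishes on the spheres, $\chi_2$ vanishes on the original manifold, and the derivatives of the $\chi_i$ are $O(T^{-1})$ and supported in the middle thirds. Then
\[
E(u)=E(\chi_1u)+E(\chi_2u)+O(T^{-1})\|u\|_{H^k}^2\geq\big(c'-O(T^{-1})\big)\|u\|_{H^k}^2,
\]
with $c'>0$ independent of $T$. So the operator is positive for large $T$. The last assertion follows from Theorem~\ref{thm:main}.
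\end{proof}

\subsection{The critical case}
The following averaging lemma holds for all $k$. Let $H$ be a symmetric $2$-tensor with compact support in a chart, such that $(dx_1,H(x))$ is a wave for $g(x)$ at each point. The form $\Phi$ of Section~\ref{sec:flat} then defines a quadratic form $\Phi_{g,H}(u)$ in $u(x)$ if $\kappa=0$, and in $du(x)$ if $\kappa=1$.

\begin{lemma}\label{lem:average}
Let $g_\eps=g+\eps^{k-\kappa}H\cos(x_1/\eps)$. As $\eps\to0$, we have $g_\eps\to g$ in $C^{k-\kappa-1}$ and
\[
E_{g_\eps}\longrightarrow E_g+\int\Phi_{g,H}\,dv_g
\]
in the norm of bilinear forms on $H^k(M)$. The convergence is uniform when $(g,H)$ ranges over a compact set of smooth data.
\end{lemma}

\begin{proof}
We use the reduced density. By~\eqref{eq:reduced}, the derivatives of $g_\eps-g$ that occur in it are $O(\eps)$, except for
\[
\partial_1^{k-\kappa}(g_\eps-g)=H\cos^{(k-\kappa)}(x_1/\eps)+O(\eps).
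\]
So we only need to consider the terms with one or two such factors. In them $|\alpha|+|\beta|\leq k+\kappa<2k$, say $|\beta|<k$. By Rellich's theorem it suffices to prove convergence for a fixed smooth $v$, uniformly for $u$ in the unit ball of $H^k$.

Terms with one oscillating factor and $|\alpha|<k$ tend to zero, as we see by integrating by parts in $x_1$. If $|\alpha|=k$, then $|\beta|=\kappa$, and no other derivative of the metric occurs. The total coefficient of $\partial_1^ku\,\partial^\beta v$ then depends only on $g(x)$ and $H(x)$, and it vanishes by~\eqref{eq:first}. For every other $\alpha$ of length $k$, we integrate by parts in a variable $x_j$ with $j\neq1$. This does not affect the oscillating factor, and returns us to the case $|\alpha|<k$.

In the terms with two oscillating factors, $|\alpha|=|\beta|=\kappa$, and the coefficients converge weakly to their mean values. For a constant metric and $u=v\in V$, these are the only terms of the reduced density of order $t^2$. Reduction changes the density by the divergence of a periodic vector field, so their mean is $\Phi_{g,H}$.
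\end{proof}

\begin{theorem}\label{thm:critical}
If $2k=n\leq12$, then $M$ carries a metric for which $P_k$ is non-negative and its nullspace consists of the constants. Hence every integer $m\geq0$ is the value of $\nu_k$ at a metric with $z_k=0$.
\end{theorem}

\begin{proof}
Fix a metric $g$. By the G\aa rding and Poincar\'e inequalities, there is $C$ such that $E_g(u)+C\int|du|^2dv_g$ is coercive on $H^k(M)/\R$.

Let $p\in M$. By Lemma~\ref{lem:mean}, the average of $\Phi$ over the $O(n)$-orbit of a wave at $p$ is positive definite. So finitely many waves at $p$ have a positive definite sum of forms $\Phi$. Extend them to a neighborhood of $p$ on which this remains true, and multiply their tensors by a common cut-off. By compactness and scaling, we obtain finitely many tensors $H_b$ as in Lemma~\ref{lem:average}, each with its own chart, such that
\[
\sum_b\Phi_{g,H_b}(u)\geq C|du|^2\quad\text{on }M .
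\]
Apply Lemma~\ref{lem:average} to these tensors one after another. At each stage, replace $H_b$ by its transverse trace-free part for the current metric. That metric is as $C^0$-close to $g$ as we wish, so this changes $\Phi_{g,H_b}$ arbitrarily little. We obtain metrics whose energy is arbitrarily close to $E_g+\sum_b\int\Phi_{g,H_b}dv_g$, and hence is coercive on $H^k(M)/\R$. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Growth of the nullspace}\label{sec:growth}

We now apply Lemma~\ref{lem:average} to infinitely many orders at once.

\begin{theorem}\label{thm:growth}
Let $n\geq3$ be odd, and let $(N_k)$ be any sequence of positive integers. There is a smooth metric $g$ on the torus $\R^n/2\pi\Z^n$ such that $\dim\ker P_{k,g}\geq N_k$ for every odd $k\geq n$.
\end{theorem}

\begin{proof}
We use diagonal metrics which depend only on $x_1$ and have $g_{11}=1$. For these, $P_{k,g}$ preserves each \emph{sector} $\{v(x_1)\cos px_2\}$, $p\geq1$. Let $\lambda_R(g,k,p)$ be its $R$-th eigenvalue in this sector. Let $k\geq n$ be odd, and take
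\[
H=b(x_1)(\det g)^{-1/4}(g_{22}\,dx_2^2-g_{33}\,dx_3^2).
\]
By Lemmas~\ref{lem:mean} and~\ref{lem:average}, we can subtract approximately any form $\int b^2v^2dx_1$ from the energy in all sectors. This is done by a perturbation within our class of metrics which is arbitrarily small in $C^{k-1}$.

Starting from the flat metric, we construct by induction on odd $k\geq n$ a continuous family of metrics $g_s$. Its parameters are $s_{k',i}\in[0,1]$, for odd $k'$ with $n\leq k'\leq k$ and $1\leq i\leq N_{k'}$. To each parameter we attach integers $R_{k',i}$ and $p_{k',i}$, with $p_{k',i}$ increasing in $i$, such that
\begin{equation}\label{eq:miranda}
\lambda_{R_{k',i}}(g_s,k',p_{k',i})\ \text{ is }\ \begin{cases}\text{positive}&\text{when }s_{k',i}=0,\\ \text{negative}&\text{when }s_{k',i}=1.\end{cases}
\end{equation}

For the inductive step, let $E$ be the energy of $P_k$ for the compact family already constructed. Set $N=N_k$ and $R_i=2^{N-i}$. Choose disjoint sets $F_i$ of $R_i$ points on the circle, and put $W_i(v)=\sum_{x\in F_i}v(x)^2$. We choose $p_i$ and $T_i>0$ successively for $i=1,\dots,N$, uniformly over the earlier parameters.

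First take $p_i>p_{i-1}$ so large that $E-\sum_{j<i}T_jW_j$ is positive in the sector $p_i$. This is possible by G\aa rding's inequality, since $\sup|v|\lesssim\|u\|_{H^1}\lesssim p^{1-k}\|u\|_{H^k}$ for $u=v\cos px_2$. Then take $T_i$ so large that $E-T_iW_i$ is negative on an $R_i$-dimensional subspace of this sector.

Consider $E-\sum_js_j^2T_jW_j$ in the sector $p_i$. If $s_i=1$, its $R_i$-th eigenvalue is negative. If $s_i=0$, the form is positive on the functions vanishing on $\bigcup_{j>i}F_j$. These have codimension $R_i-1$, so the $R_i$-th eigenvalue is positive.

Approximate each $W_j$, in norm on $H^1$ of the circle, by a form $\int b_j^2v^2dx_1$, where the smooth functions $b_j$ have disjoint supports. Then use the perturbation above, with $b$ proportional to $\sum_js_j\sqrt{T_j}\,b_j$. This gives~\eqref{eq:miranda} for $k'=k$. The energy of $P_{k'}$ is continuous in the $C^{k'}$-norm. So we can take the perturbation smaller than $2^{-k}$ in $C^{k-1}$, and small enough to preserve~\eqref{eq:miranda} for $k'<k$.

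These families converge in $C^\infty$ to a continuous family of metrics on the Hilbert cube. It satisfies~\eqref{eq:miranda} with weak inequalities. By the Poincar\'e--Miranda theorem, any finite number of the eigenvalues in~\eqref{eq:miranda} have a common zero. By compactness they all do. At such a parameter, $P_k$ has a null-eigenfunction in $N_k$ different sectors for every odd $k\geq n$.
\end{proof}

\section{Open problems}\label{sec:open}

Our results leave the threshold undetermined for $2\leq k<\frac n2$ and for $2k=n\geq14$. In the critical case, the obstacle to our method is the factor $7-k$ in the proof of Lemma~\ref{lem:mean}.

\begin{problem}
Is $\Lambda_k(M)=0$ for every $M$ whenever $k\geq2$?
\end{problem}

Theorem~\ref{thm:transverse} shows that the metrics with $z_k\geq2$ have codimension at least $3$. This proves Conjectures~3 and~8 of~\cite{CGJP} in the sense of codimension. It does not show that $\{z_k=1\}$ is dense in $\{z_k\geq1\}$, nor that all the strata are non-empty.

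\begin{problem}
Which pairs $(\nu_k,z_k)$ occur on a given manifold?
\end{problem}

The construction in Theorem~\ref{thm:growth} gives only smooth metrics.

\begin{problem}
Does Guillarmou's bound hold for real-analytic metrics?
\end{problem}

\end{document}
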